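\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\mA}{m_{\gamma'}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{One-photon decay of sub-GeV hidden sector dark matter and an upper bound on its exothermic recoil line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two nearly degenerate dark fermions coupled to a dark photon give a line in electron recoils, provided the heavier one survives until today. Below the $e^+e^-$ threshold its leading decays have been taken to be into $\nu\bar\nu$ and $3\gamma$. We show that the minimal model also has a one-photon decay. It comes from a finite three-loop transition magnetic moment, which no choice of dark charges can remove without removing the recoil line. For a dark photon heavier than the dark matter and lighter than the $Z$ we obtain this moment in closed form. At the masses and cross-sections once fitted to Xenon-1T, a 15 GeV dark photon gives a lifetime 25 to 27 orders of magnitude shorter than the known channels do. X-ray line searches then place an upper bound on the recoil signal that is independent of the couplings and of the thermal history. For kinetic mixing near $10^{-2}$ they can exceed the reach of electron recoil searches by orders of magnitude.
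\end{abstract}

\section{Introduction}

In 2020 Xenon-1T reported an excess of electron recoils at 2--3 keV~\cite{X1T}. One explanation was exothermic scattering, in which an excited dark matter state hands its mass splitting $\Delta m$ to an atomic electron~\cite{Harigaya,Lee,Baryakhtar,Bramante}. Aboubrahim, Klasen and Nath~\cite{AKN} realized this with two Dirac fermions and a Stueckelberg dark photon, and predicted the line for three sub-GeV benchmarks. XENONnT has since excluded the excess~\cite{XnT}. The question is now how large such a line can be. It has been studied through the relic abundance of the excited state~\cite{Baryakhtar,CGT} and through recoil data~\cite{He,PandaX}.

Every prediction of the line rests on the lifetime of the excited state. Ref.~\cite{AKN} considered its decay into neutrinos. Batell, Pospelov and Ritz~\cite{BPR} had identified $\nu\bar\nu$ and $3\gamma$ as the channels open for $\Delta m<2m_e$, and recent analyses still use these two~\cite{Parity,Zhu,Deka}. A one-photon decay, and the X-ray limits on it, have been discussed for a dipole operator added to the model with a free coefficient~\cite{Baryakhtar,Zhu}.

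In this work we show that the minimal model generates this dipole by itself, and we compute it. The diagram is the light-by-light diagram of the muon $g-2$~\cite{Aldins} with three massive dark photons in place of the internal photons. The background-field treatment of its fermion loop is known~\cite{Bijnens}. To our knowledge the role of this diagram in the decay, its value for massive vectors, Eq.~(\ref{c0}), and the resulting bound on the recoil line, Eq.~(\ref{bound}), are new. They apply to the model of Ref.~\cite{AKN} with arbitrary charges and to the usual pseudo-Dirac model.

Section~\ref{sec:model} fixes the model, and section~\ref{sec:known} recalls the known decays. The one-photon width is derived in section~\ref{sec:photon}. Section~\ref{sec:constraints} gives the constraints, and section~\ref{sec:conc} concludes. The three-loop calculation is written out in the Appendix.

\section{Hidden sector fermions and the recoil line}\label{sec:model}

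The hidden sector of Ref.~\cite{AKN} has a $U(1)_X$ gauge boson with a Stueckelberg mass and kinetic mixing $\delta$ with hypercharge. As in the benchmarks of that paper, there is no mass mixing. At momenta well below $m_Z$,
\begin{align}
\mathcal L\supset{}&-A'_\mu\Big(\varepsilon e J^\mu_{\rm em}+g_X\sum_{i=1,2}Q_i\bar D_i\gamma^\mu D_i\Big)-m_D\sum_{i=1,2}\bar D_iD_i\nonumber\\
&-\frac{\Delta m}{2}(\bar D_1D_2+\bar D_2D_1),
\end{align}
with $\varepsilon=\delta\cos\theta_W$. The photon has no tree-level coupling to the $D_i$. The mass eigenstates $D'_{1,2}=(D_1\mp D_2)/\sqrt2$ are split by $\Delta m$. We define
\begin{equation}
\alpha_D=\frac{g_X^2(Q_1-Q_2)^2}{16\pi},\qquad \xi=\varepsilon^2\alpha_D,\qquad
\eta=1+3\left(\frac{Q_1+Q_2}{Q_1-Q_2}\right)^2\ge1 .
\end{equation}
For $Q_1=-Q_2$ the model consists of two copies of pseudo-Dirac dark matter. The pseudo-Dirac results are therefore those with $\eta=1$.

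For $m_D\gg m_e$ the reference cross-section for $D_2'e\to D_1'e$ is
\begin{equation}
\bar\sigma_e=\frac{16\pi\alpha\,\xi\,m_e^2}{\mA^4}=3.73\times10^{-35}\,{\rm cm}^2\;\xi\left(\frac{\rm GeV}{\mA}\right)^4 .
\label{sigma}
\end{equation}
Let $f\le1$ be the fraction of the halo that is in $D_2'$ today. The rate of the recoil line is an atomic factor times the local dark matter density times
\begin{equation}
S=f\bar\sigma_e/m_D .
\end{equation}
The benchmarks of Ref.~\cite{AKN} have $f=1/2$ and $S=(1.4\text{--}2.0)\times10^{-44}$ cm$^2$/GeV. With the atomic factor used there, $S=10^{-45}$ cm$^2$/GeV gives a few events per tonne-year. This is roughly the present reach of xenon detectors for a keV line.

\section{Decays into neutrinos and three photons}\label{sec:known}

At first order in $\varepsilon$ the decay proceeds through one virtual dark photon of mass squared $s$. For $\Delta m\ll m_D,\mA$,
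\begin{equation}
\Gamma(D_2'\to D_1'X)=\frac{2\alpha_D}{\pi \mA^4}\int_0^{\Delta m^2}\frac{ds}{\sqrt s}\,(\Delta m^2-s)^{3/2}\,\Gamma_{\gamma'\to X}(s).
\end{equation}
The $\gamma'$ and $Z$ exchanges to neutrinos cancel at $s=0$, which leaves $\Gamma_{\gamma'\to\nu\bar\nu}=\varepsilon^2\alpha s^{5/2}/(8m_W^4)$ for three flavors. For $s\ll 4m_e^2$ one has $\Gamma_{\gamma'\to3\gamma}=17\varepsilon^2\alpha^4s^{9/2}/(2^73^65^3\pi^3m_e^8)$~\cite{PRV}. Hence
\begin{equation}
\Gamma_{\nu\bar\nu}=\frac{4\alpha\,\xi\,\Delta m^9}{315\pi\,m_W^4\mA^4},\qquad
\Gamma_{3\gamma}=5.10\times10^{-10}\,\frac{\alpha^4\xi\,\Delta m^{13}}{m_e^8\,\mA^4}.
\label{old}
\end{equation}
Both scalings are those of Ref.~\cite{BPR}. The $\Delta m^5$ law in Ref.~\cite{AKN} omits the cancellation just mentioned. At keV splittings the high powers of $\Delta m$ make these widths so small that a higher order in $\varepsilon$ can dominate.

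\section{The one-photon decay}\label{sec:photon}

\subsection{Transition moment and width}

We work at leading order in $\Delta m$ and $g_X$, and neglect weak interactions inside loops. The $D_i$ can then be treated as degenerate and unmixed when their moments are computed.

A real photon must attach to charged Standard Model matter, which is joined to the dark fermion by $n$ dark photons.
\begin{itemize}
\item For $n=1$ the subdiagram is the vacuum polarization. It is proportional to $k^2g^{\mu\nu}-k^\mu k^\nu$ and vanishes on a real photon.
\item For $n=2$ it vanishes by Furry's theorem.
\item For $n=3$ it is the light-by-light tensor, and no symmetry forbids it.
\end{itemize}
The $n=3$ term gives $D_i$ the interaction $\frac12\mu_i\bar D_i\sigma^{\mu\nu}D_iF_{\mu\nu}$. Up to a sign convention,
\begin{equation}
\mu_i=\frac{e}{2m_D}\left(\frac{\varepsilon e\,g_XQ_i}{4\pi^2}\right)^3\mathcal C .
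\label{mu}
\end{equation}
The function $\mathcal C$ depends only on masses. It is the light-by-light coefficient of $(\alpha/\pi)^3$ in the anomalous moment of a lepton of mass $m_D$~\cite{Aldins,Colangelo}, with each Euclidean photon propagator $1/q_j^2$ replaced by $1/(q_j^2+\mA^2)$. The longitudinal parts of the propagators drop out by current conservation. The integral is ultraviolet finite, so the moment is a prediction of the model.

In the mass basis the off-diagonal moment is $\mu_{21}=(\mu_1-\mu_2)/2$. Its charge factor is
\begin{equation}
\frac{Q_1^3-Q_2^3}{2}=\eta\left(\frac{Q_1-Q_2}{2}\right)^3 .
\end{equation}
Inserting this into the magnetic dipole width $\mu_{21}^2\Delta m^3/\pi$ gives
\begin{equation}
\Gamma_\gamma\equiv\Gamma(D_2'\to D_1'\gamma)=\frac{\alpha^4\,\xi^3\,\eta^2\,\mathcal C^2}{\pi^6}\,\frac{\Delta m^3}{m_D^2}.
\label{width}
\end{equation}
The same $\xi$ fixes the recoil cross-section, and $\eta\ge1$. At fixed $\bar\sigma_e$, the freedom in the two charges can therefore only increase the width.

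\subsection{Heavy dark photon}

Let $m_D\ll\mA\ll m_Z$, and treat the charged fermions lighter than $\mA$ as massless. They enter through $N=\sum_fN_c^fQ_f^4$, which equals $116/27$ for three leptons and five quarks. Let $x_j=q_j^2$ be the three Euclidean virtualities, with $q_1+q_2+q_3=0$. Appendices A and B show that
\begin{equation}
\mathcal C=\frac{Nm_D^2}{6}\int\frac{d^4q_1}{\pi^2}\frac{d^4q_2}{\pi^2}\,\frac{K(x_1,x_2,x_3)}{\prod_jx_j(x_j+\mA^2)},
\label{master}
\end{equation}
with
\begin{align}
K&=\frac23\,\Phi\sum_jx_j^2+e_1+\frac{\Lambda(e_1^2-3e_2)}{6e_3}-\frac1{12e_3}\sum_jF_j\ln x_j,\label{K}\\
F_j&=\Lambda^2+\Lambda x_j(6x_j-e_1)+2e_1^2x_j(2x_j-e_1).\nonumber
\end{align}
Here $e_{1,2,3}$ are the elementary symmetric polynomials of the $x_j$, and $\Lambda=4e_2-e_1^2$. The function $\Phi=\pi^{-2}\int d^4k\,[k^2(k+q_1)^2(k-q_3)^2]^{-1}$ is the massless triangle.

Appendix C evaluates the integral:
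\begin{equation}
\mathcal C=c_0N\frac{m_D^2}{\mA^2},\qquad
c_0=\frac{25}{18}+\frac{29\pi^2}{108}-2\zeta_3-\frac{\pi^4}{36}+\sqrt3\,\Cl+\frac43\Cl^2=2.0605\ldots
\label{c0}
\end{equation}
where $\Cl=\Cl_2(\pi/3)=1.01494\ldots$ is the Clausen constant. Up to logarithms, the relative corrections are of order $m_D^2/\mA^2$, $m_f^2/\mA^2$, $\mA^2/m_Z^2$, $\alpha_s/\pi$ and $g_X^2Q_i^2/4\pi^2$.

The kernel passes three checks.
\begin{enumerate}
\item One has $\sum_jF_j=0$, so the scale in the logarithms drops out.
\item As $x_3\to0$ all poles and logarithms cancel, and $K\to x_1(16-10\cos^2\vartheta)/3$, where $\vartheta$ is the angle between $q_1$ and $q_3$. Thus Eq.~(\ref{master}) is infrared finite, as the expansion in $m_D$ requires.
\item Setting $\mA=0$ and imposing $x_j>Q^2$ must reproduce the massless quark loop in the muon $g-2$. Ref.~\cite{Bijnens} finds $4.35\times10^{-11}$ for $Q=2$ GeV and $N=2/3$, which means $\mathcal CQ^2/(Nm_\mu^2)=1.87$. From Eq.~(\ref{master}) this ratio is $\frac4\pi\int_0^1\rho\,G(\rho)\,d\rho$, where
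\[
G(\rho)=\int_0^{\arccos(-\rho/2)}d\vartheta\,\sin^2\vartheta\,\frac{K(x,1,\rho^2)}{x^2},\qquad x=1+2\rho\cos\vartheta+\rho^2 .
\]
One has $G(0)=9\pi/8$. The five-point Newton--Cotes rule, applied by hand, gives $G(1/\sqrt2)\simeq2.87$ and $G(1)\simeq2.97$. Quadratic interpolation in $\rho$ then gives $1.88$.
\end{enumerate}

For numerical values we take $N=4$, which allows for some suppression of the $\tau$ and charm loops, and write $\hat\eta=\eta N/4$. Then
\begin{equation}
\Gamma_\gamma=3.0\times10^{-23}\,{\rm s}^{-1}\,\hat\eta^2\left(\frac{\xi}{10^{-5}}\right)^3\left(\frac{m_D}{\rm GeV}\right)^2\left(\frac{10\,\rm GeV}{\mA}\right)^4\left(\frac{\Delta m}{\rm keV}\right)^3 .
\label{num}
\end{equation}
The dark photon mass cancels in the comparison with Eq.~(\ref{old}):
\begin{equation}
\left\{\frac{\Gamma_\gamma}{\Gamma_{\nu\bar\nu}},\ \frac{\Gamma_\gamma}{\Gamma_{3\gamma}}\right\}
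=\hat\eta^2\left(\frac{\xi\,m_D}{10^{-5}\,\rm GeV}\right)^2\left\{2.8\times10^{28}\left(\frac{\rm keV}{\Delta m}\right)^6,\ 5.3\times10^4\left(\frac{m_e}{\Delta m}\right)^{10}\right\}.
\end{equation}
For $\xi m_D\gtrsim2\times10^{-11}$ GeV the one-photon mode is the dominant decay at every $\Delta m\le100$ keV.

\subsection{Light dark photon}

Eq.~(\ref{width}) also holds for $\mA\lesssim m_D$, but there we have only an estimate of $\mathcal C$. For massless photons the electron loop gives $\frac{2\pi^2}{3}\ln(m_D/m_e)$ at leading logarithmic order~\cite{Lautrup}. The logarithm arises from momenta between the two masses. For $m_e\ll\mA\ll m_D$ this range ends at $\mA$, so $\mathcal C\simeq\frac{2\pi^2}{3}\ln(m_D/\mA)$. We have not computed the non-logarithmic term.

At the benchmarks (a), (b) and (c) of Ref.~\cite{AKN}, with $\Delta m=2.8$ keV, Eq.~(\ref{sigma}) gives $\xi=6.9\times10^{-15}$, $6.1\times10^{-15}$ and $2.6\times10^{-12}$. The one-photon mode dominates there if $\eta|\mathcal C|$ exceeds $0.5$, $0.25$ and $1.4\times10^{-5}$, respectively. The leading logarithm is 19 for (a) and 14 for (b), and no parameter suppresses $\mathcal C$ for (c). We therefore expect this mode to dominate at all three points, although it is too slow there to be observed. The constraints below use only Eq.~(\ref{c0}).

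\section{Constraints on the recoil line}\label{sec:constraints}

The decay produces a narrow line at energy $\Delta m$. We assume that $f$ is uniform over the halo. The emissivity is then $\rho_{\rm DM}f\Gamma_\gamma/m_D$, which has the same profile as that of ordinary decaying dark matter. Let $\tau_0$ be the lower limit on the lifetime of a particle of mass $2\Delta m$ that makes up the halo and emits one photon per decay. Then
\begin{equation}
\frac{f\,\Gamma_\gamma}{m_D}\le\frac{1}{2\Delta m\,\tau_0}.
\label{xray}
\end{equation}
Such limits come from XMM-Newton~\cite{Foster}, NuSTAR~\cite{Roach} and INTEGRAL~\cite{Fischer}. We use the round reference value $\tau_0=10^{28}$ s and write $\tau_{28}=\tau_0/(10^{28}\,{\rm s})$. The actual limit varies with energy and is weaker near instrumental lines.

Eliminating $\xi$ between Eqs.~(\ref{sigma}) and~(\ref{width}), and using Eq.~(\ref{c0}), gives
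\begin{equation}
\frac{f\,\Gamma_\gamma}{m_D}=\frac{\alpha\,(c_0N\eta)^2\,m_D^4\,\mA^8\,\Delta m^3}{(16\pi^3m_e^2)^3}\,\frac{S^3}{f^2}.
\end{equation}
Eq.~(\ref{xray}) is therefore a bound on the recoil line:
\begin{align}
S&\le16\pi^3m_e^2\left[\frac{f^2}{2\alpha\,(c_0N\eta)^2\,\tau_0\,m_D^4\,\mA^8\,\Delta m^4}\right]^{1/3}\nonumber\\
&=4.4\times10^{-44}\,\frac{\rm cm^2}{\rm GeV}\left(\frac{f^2}{\hat\eta^2\tau_{28}}\right)^{1/3}\left(\frac{\rm GeV}{m_D}\,\frac{\rm keV}{\Delta m}\right)^{4/3}\left(\frac{10\,\rm GeV}{\mA}\right)^{8/3}.
\label{bound}
\end{align}
With $f=\eta=1$ the bound holds for all perturbative couplings, all charges and all production mechanisms. For example, at $m_D=1$ GeV and $\mA=20$ GeV it gives $S\le1.8\times10^{-45}$, $3\times10^{-46}$ and $1.5\times10^{-47}$ cm$^2$/GeV for $\Delta m=2.8$, $10$ and $100$ keV. The known channels give no such bound on $S$ in terms of the masses that depends on $\mA$, because their widths are simply proportional to $\bar\sigma_e$.

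Equivalently, within the range of Eq.~(\ref{c0}), a recoil line of given strength requires
\begin{equation}
\mA\le17\ {\rm GeV}\left(\frac{10^{-44}\,\rm cm^2/GeV}{S}\right)^{3/8}\left(\frac{f^2}{\hat\eta^2\tau_{28}}\right)^{1/8}\left(\frac{\rm GeV}{m_D}\,\frac{\rm keV}{\Delta m}\right)^{1/2}.
\label{mmax}
\end{equation}

Table~\ref{tab} illustrates this with three points that have the masses $m_D$ and the cross-sections of Ref.~\cite{AKN}, but a 15 GeV dark photon. They give the same electron spectra as the original benchmarks, so XENONnT excludes them as well. They show that the two lines together probe the mediator mass, which the recoil line alone cannot do.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccccc}
\hline\hline
$m_D$ (GeV)&$\bar\sigma_e$ (cm$^2$)&$\xi$&$\tau_{\nu\bar\nu+3\gamma}$ (s)&$\tau_\gamma$ (s)&flux/limit&$\mA^{\max}$ (GeV)\\
\hline
1.0&$2.80\times10^{-44}$&$3.8\times10^{-5}$&$1.1\times10^{47}$&$1.4\times10^{20}$&200&7.7\\
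0.5&$1.75\times10^{-44}$&$2.4\times10^{-5}$&$1.8\times10^{47}$&$2.3\times10^{21}$&25&10\\
0.3&$1.19\times10^{-44}$&$1.6\times10^{-5}$&$2.7\times10^{47}$&$2.0\times10^{22}$&5&12\\
\hline
\end{tabular}
\caption{Lifetimes and X-ray line flux for $\mA=15$ GeV, $\Delta m=2.8$ keV, $f=1/2$ and $\hat\eta=\tau_{28}=1$. The last column is Eq.~(\ref{mmax}). No relic density condition is imposed.}
\label{tab}
\end{table}

These values of $\xi$ are reached with $\varepsilon=10^{-2}$ and $\alpha_D<0.4$, for which the dark photon decays invisibly. The BaBar search for such decays ends at 8 GeV~\cite{BaBar}. Electroweak and deep inelastic data limit $\varepsilon$ only at the level of $0.015$--$0.03$~\cite{Curtin,Kribs}.

One can also compare the two searches at fixed couplings. Both rates are proportional to $f/m_D$, as has been noted for the $3\gamma$ signal~\cite{A4}, and both are proportional to $\mA^{-4}$. Eq.~(\ref{xray}) thus also reads
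\begin{equation}
S\le6.1\times10^{-48}\,\frac{\rm cm^2}{\rm GeV}\;\frac1{\hat\eta^2\tau_{28}}\left(\frac{10^{-5}}{\xi}\right)^2\left(\frac{\rm GeV}{m_D}\right)^2\left(\frac{10\,\rm keV}{\Delta m}\right)^4 .
\end{equation}
Take $\varepsilon=10^{-2}$, $\alpha_D=0.1$, $m_D=1$ GeV and $\Delta m=10$ keV. The X-ray limit on $f$ is then about two orders of magnitude stronger than an electron recoil search at $S\sim10^{-45}$ cm$^2$/GeV. This comparison is with electron recoils only, and nuclear recoil searches constrain $S$ separately.

The decay can also remove the signal. For the same couplings and $m_D$, and $\mA=10$ GeV, Eq.~(\ref{num}) gives a lifetime below the age of the universe $t_0$ once $\Delta m>42$ keV. At $\Delta m=50$ keV it gives $3\times10^{17}$ s, whereas Eq.~(\ref{old}) gives $2\times10^{32}$ s. Recoil limits that assume a primordial excited population must then include the factor $e^{-\Gamma_\gamma t_0}$.

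\section{Conclusion}\label{sec:conc}

The hidden sector model of Ref.~\cite{AKN}, like pseudo-Dirac dark matter, predicts a photon line at the energy of its recoil line. The width, Eq.~(\ref{width}), involves no new parameter. It is of order $\varepsilon^6$ but grows only as $\Delta m^3$, and so it overtakes the $\nu\bar\nu$ and $3\gamma$ channels at small splitting. For $m_D\ll\mA\ll m_Z$ it is given in closed form by Eq.~(\ref{c0}). It leads to the bound~(\ref{bound}) on the recoil line, which needs no knowledge of how the dark matter was produced.

The bound is useful for dark photons above several GeV. It does not constrain the light-mediator benchmarks of Ref.~\cite{AKN}, where we have only estimated the loop function. The range $\mA\gtrsim m_Z$ requires the full electroweak loop and is not covered. Scalar dark matter escapes the argument, since a transition between spin-zero states cannot emit a single photon.

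\section*{Appendix}

Appendix A reduces the diagram to a scalar integrand. Appendix B performs the fermion loop integral and obtains Eq.~(\ref{K}). Appendix C performs the remaining two integrals.

\appendix
\section{Dirac algebra}

We omit slashes and write $(ab)=a\cdot b$ and $\langle\,\cdot\,\rangle=\frac14{\rm tr}$. The symbol $\wedge$ denotes the antisymmetrized product, and $X^R$ is $X$ with its Dirac matrices in reverse order. For even $E$, $[E]=\frac14\gamma^\mu E\gamma_\mu$ is the scalar part minus the pseudoscalar part. All integrals converge, so the algebra is four-dimensional.

In a constant field the kinetic momenta of the loop fermion obey $[\Pi_\mu,\Pi_\nu]=\theta_{\mu\nu}=-ieQ_fF_{\mu\nu}$. Let $\theta=\frac12\theta_{\mu\nu}\gamma^\mu\gamma^\nu$. To first order in $\theta$ the propagator is
\[
K_k=\frac{k}{k^2}-\frac{k\wedge\theta}{k^4},
\]
and products of propagators acquire the Moyal term $\frac12\theta^{\mu\nu}\partial_\mu\otimes\partial_\nu$. The loop is ${\rm tr}[\gamma^\mu K_a\gamma^\nu K_b\gamma^\rho K_c]$. After integration by parts, the Moyal term acts on the pair $K_b,K_c$ only.

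The dark fermion has external momentum $p$ and internal momenta $p+u$ and $p+w$, with $u=a-c$ and $w=b-c$. The three virtualities are $U=u^2$, $V=w^2$ and $Z=(u-w)^2$. We also set $\sigma=(uw)$. Between on-shell spinors the dark line equals
\[
\frac{(2p_\rho+\gamma_\rho w)\,\gamma_\nu\,(2p_\mu+u\gamma_\mu)}{[V+2(pw)][U+2(pu)]}.
\]
The term of order $p^0$ cannot produce a dipole. The terms of order $p$ come in mirror pairs, which contribute equally. For odd $O$, $O_1$ and $O_2$ we use
\[
\gamma_\nu{\rm tr}[\gamma^\nu O]=2(O+O^R),\quad \gamma^\mu O\gamma_\mu=-2O^R,\quad \gamma^\mu O_1O_2\gamma_\mu=2(O_2O_1+O_1^RO_2^R).
\]
The product of line and loop becomes $\mathcal E=\frac{32}{UV}\big(E_p-(pw)E_w/V\big)$, where
\begin{align}
E_p&=K_b\,p\,K_c\,[K_au]+K_a^R\,[K_c^R\,p\,K_b^R\,u],\nonumber\\
E_w&=4[wK_b]\,K_c\,[K_au]+K_b^R\,u\,K_c^R\,w\,K_a^R .
\end{align}
After integration the term linear in $\theta$ is a multiple of $p\wedge\theta$, which equals $m_D\theta$ on shell. Its coefficient is $\frac1{12}\sum\langle\mathcal E\;\theta^R\wedge p\rangle$, with $p$ and $\theta$ running over orthonormal bases. Thus $\mathcal E\to\frac83\,n\,m_D\theta/(UV)$, where
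\[
n=\sum\langle E_p\,\theta^R\wedge p\rangle-\frac1V\sum\langle E_w\,\theta^R\wedge w\rangle .
\]

Let $g=g_XQ_i$ and $g_f=\varepsilon eQ_f$. The two orientations of the loop are equal, so the amplitude is $-2g^3g_f^3\int\mathcal E/\prod_j(q_j^2-\mA^2)$, with three measures $d^4k/(2\pi)^4$. We Wick rotate and compare with the Pauli term, which is $\theta/2m_D$ times the anomalous moment. This gives
\begin{equation}
\mathcal C=-\frac{Nm_D^2}{6}\int\frac{d^4u}{\pi^2}\frac{d^4w}{\pi^2}\frac{I}{UV\prod_j(x_j+\mA^2)},\qquad I=\int\frac{d^4c}{\pi^2}\,n .
\label{CI}
\end{equation}
Hence $K$ is the average of $-ZI$ over permutations of $U,V,Z$.

To evaluate $n$, define
\begin{align*}
M_1&=(ub)(ac),&N_1&=\sigma(wb)(ac)/V,&N_1'&=(ub)(wa)(wc)/V,\\
M_2&=(uc)(ab),&N_2&=\sigma(wc)(ab)/V,&N_2'&=(uc)(wa)(wb)/V,\\
M_3&=(ua)(bc),&N_3&=\sigma(wa)(bc)/V,&N_3'&=(ua)(wb)(wc)/V.
\end{align*}
Since $b-c=w$, these obey $M_1-N_1-N_1'=M_2-N_2-N_2'$.

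For the insertions $k\wedge\theta$ we use, with $\Omega=\gamma_1\gamma_2\gamma_3\gamma_4$,
\[
\sum_\theta(k\wedge\theta)\otimes(\theta^R\wedge p)=[(kp)\delta^{\mu\nu}-p^\mu k^\nu]\;\Omega\gamma_\mu\otimes\gamma_\nu\Omega .
\]
The insertion on line $k$ contributes $-n_k/(k^2a^2b^2c^2)$, where
\begin{align*}
n_a&=-4\langle buca\rangle-4(N_2'-N_1)+4(wa)\langle bucw\rangle/V\\
&=-4(M_1+M_2-M_3-N_1-N_1'+N_3),\\
n_b&=4M_2-\langle cbau\rangle+4(M_3-N_3')+\big[4(wb)\langle ucwa\rangle-\langle ucwabw\rangle\big]/V\\
&=2M_2+4M_3-2N_1+2N_1'+4N_2'-2N_3-2N_3',\\
n_c&=4M_1-\langle acbu\rangle-12N_3'+4N_1'-\langle buac\rangle\\
&=2(M_1+M_2-M_3)+4N_1'-12N_3' .
\end{align*}

For the Moyal term, $\partial_\mu(k/k^2)=R_k\gamma_\mu/k^2$, where $R_k$ reverses the component along $k$. This term contributes $(s_p-s_w)/(2a^2b^2c^2)$, with
\begin{align*}
s_p&=u\cdot(R_bR_c+R_cR_b-2R_b-2R_c)a-(ua)(4-{\rm tr}\,R_bR_c)\\
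&=-6(ua)+\frac{4(bc)(M_1+M_2+M_3)}{b^2c^2},\\
s_w&=\frac1V\sum_{\mu,\nu\perp w}\big\langle (R_b\gamma_\mu)\,u\,(R_c\gamma_\nu)\,waw\;\gamma_\nu\wedge\gamma_\mu\big\rangle\\
&=2(ua)-\frac{8\sigma(wa)}V-\frac4{b^2}(M_1-N_1'+N_2'-N_3)\\
&\quad-\frac4{c^2}(M_3-M_1-M_2+N_1+2N_1'+N_2'-2N_3-N_3').
\end{align*}
Adding the contributions gives
\begin{equation}
a^2b^2c^2\,n=-4\Big[(ua)-\frac{\sigma(wa)}V\Big]+\frac{2(bc)(M_1+M_2+M_3)}{b^2c^2}+\frac{P_a}{a^2}+\frac{P_b}{b^2}+\frac{P_c}{c^2}.
\label{n}
\end{equation}
In each $P_k$ we write $X=(uk)$ and $Y=(wk)$:
\begin{align*}
P_a&=4a^2(X-2U+\sigma)+4U(X-Y)+\frac4V\big[Y^2(U-X)-\sigma(V-\sigma)(a^2-X)\big],\\
P_b&=b^2\Big(6\sigma-4U-4X+\frac{2\sigma Y}V\Big)+(4\sigma-2V)X+(2U-4\sigma)\Big(Y+\frac{Y^2}V\Big)\\
&\quad+\Big(10-\frac{4\sigma}V\Big)XY-\frac{4XY^2}V,\\
P_c&=c^2\Big(4U-2\sigma-\frac{4\sigma^2}V-4X-\frac{2\sigma Y}V\Big)-4\sigma X+\Big(14U-\frac{4\sigma^2}V\Big)Y-8X^2\\
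&\quad+\Big(12+\frac{4\sigma}V\Big)XY+\frac{(10U-4\sigma)Y^2+12XY^2}V .
\end{align*}

\section{The fermion loop integral}

Define $\{h\}=\pi^{-2}\int d^4k\;h/[k^4(k+r)^2(k+r')^2]$. Let $x=r^2$, $x'=r'^2$, $t=(rr')$, $s=(kr)$ and $s'=(kr')$. Let $l=\ln[(r-r')^2/x]$ and $l'=\ln[(r-r')^2/x']$. Repeated use of $2s=(k+r)^2-k^2-x$ reduces each integral to $\Phi$ and massless bubbles:
\begin{align*}
\{k^2\}&=\Phi,\qquad \{k^2s\}=\tfrac12(l'-x\Phi),\qquad\{s\}=\tfrac12(l/x'-\Phi),\\
\{s^2\}&=\tfrac14\big[2x\Phi-l'-(xl+2t)/x'\big],\qquad\{ss'\}=\tfrac14\big[(x+x')\Phi-l-l'-2\big],\\
\{s^2s'\}&=\tfrac18\big[(t+x+x')l'+2xl+2t+2x-x(x+2x')\Phi\big],\\
\{s^3\}&=\tfrac18\big[(t+3x)l'+(x^2l+2t^2+2tx)/x'-3x^2\Phi\big].
\end{align*}
For $k=a,b,c$ one takes $(r,r')=(-u,w-u)$, $(-w,u-w)$ and $(u,w)$, respectively.

For the second term of Eq.~(\ref{n}) we use
\[
2(M_1+M_2+M_3)=a^4+a^2b^2-c^4-b^2c^2-(U+Z)a^2+(U+V)c^2+U(Z-V).
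\]
Let $\kappa=U-\sigma$ and $\lambda_x=1/\omega-\ln x$ in $d=4-2\omega$. Integrated against $(bc)/(a^2b^4c^4)$, the monomials $a^4$, $a^2b^2$, $c^4$, $b^2c^2$, $a^2$, $c^2$ and $1$ give, in turn,
\begin{gather*}
\lambda_V+1+\frac\kappa V,\qquad\lambda_V+1,\qquad\lambda_Z+1+\frac\kappa Z,\qquad\frac{\lambda_U+\lambda_Z-V\Phi}2+2,\\
\frac1V,\qquad\frac\Phi2+\frac{\lambda_V-\lambda_U}{2Z},\qquad\frac\kappa{UVZ}.
\end{gather*}
The poles cancel. With $\ell_U=\ln(Z/U)$, $\ell_V=\ln(Z/V)$ and $\ell=\ell_V-\ell_U$, the five terms of Eq.~(\ref{n}) integrate to
\begin{align*}
I_1&=\Big(\frac{4\sigma^2}V-2U-2\sigma\Big)\Phi+\frac{2\sigma}V\ell_U-2\ell_V,\\
I_2&=\Big(\frac U2+V\Big)\Phi-\frac{\ell_U}2+2\ell_V+\frac{U+V}{2Z}\ell-2-\frac{2\kappa}Z,\\
I_a&=\Big(4\sigma-4U-\frac V2\Big)\Phi+\Big(5-\frac{5\sigma}{2V}\Big)\ell_V+\Big(\frac{5\sigma}{2V}+\frac V{2Z}-1\Big)\ell+1+\frac\sigma V-\frac{\kappa\sigma}{VZ},\\
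I_b&=\Big(2\sigma-\frac{3U}2+\frac{\sigma U-2\sigma^2}V\Big)\Phi+\Big(\frac12+\frac{U-3\sigma}V\Big)\ell_U-2\ell_V\\
&\quad+\Big(\frac12-\frac\sigma V-\frac U{2Z}\Big)\ell+\frac{2UV-\sigma V-\sigma^2}{VZ},\\
I_c&=\Big(\frac{3V}2+\frac{\sigma U-2\sigma^2}V\Big)\Phi+\Big(\frac{2U-3\sigma}{2V}-\frac32\Big)\ell_U\\
&\quad+\Big(\frac92-\frac\sigma V+\frac\sigma U-\frac{2\sigma^2}{UV}\Big)\ell_V-3+\frac{2\sigma^2}{UV}.
\end{align*}
Using $2\sigma=U+V-Z$, their sum is
\begin{align}
I={}&\Big[4V-4U-2Z+\frac{U(U-Z)}V\Big]\Phi+\Big(\frac{2Z}V-3-\frac VZ\Big)\ell_U\nonumber\\
&+\Big(\frac{11}2-\frac{3U}{2V}+\frac{2Z}V+\frac Z{2U}-\frac{Z^2}{2UV}+\frac VZ\Big)\ell_V-4+\frac\sigma V+\frac{2\sigma^2}{UV}+\frac{\sigma(V-U)}{VZ}.
\end{align}

Now call the three virtualities $x,y,z$, and let $\doteq$ denote equality after averaging over their permutations. Collecting terms,
\begin{equation}
-ZI\doteq2x^2\Phi+\frac{R}{6xyz}-\frac{F\ln x}{4xyz},
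\label{unsym}
\end{equation}
where
\begin{align*}
R&=18x^2yz+\tfrac32\Lambda(y-z)^2,\qquad\Lambda=-x^2+2x(y+z)-(y-z)^2,\\
F&=-2x^4+9x^3(y+z)-3x^2(y-z)^2-x\big[5(y^3+z^3)+3yz(y+z)\big]+(y-z)^4 .
\end{align*}
Here $F$ equals $F_j$ for $x_j=x$, and $R\doteq6e_1e_3+\Lambda(e_1^2-3e_2)$. This proves Eqs.~(\ref{master}) and~(\ref{K}).

\section{The dark photon integrals}

Set $\mA=1$, and let $\int$ denote the two integrations in Eq.~(\ref{master}). Write $h(y)=1/[y^2(1+y)]$. By Eq.~(\ref{unsym}),
\begin{equation}
c_0=\frac{J_\Phi}3+\frac{J_R}{36}-\frac{J_F}{24},
\label{sum}
\end{equation}
where $J_\Phi$, $J_R$ and $J_F$ are the integrals of $x^3yz\,\Phi$, $R$ and $F\ln x$ against $h(x)h(y)h(z)$. Each of them converges.

\paragraph{The triangle term.} We have
\[
J_\Phi=\int\Phi\Big(1-\frac1{1+x}\Big)\Big(\frac1y-\frac1{1+y}\Big)\Big(\frac1z-\frac1{1+z}\Big).
\]
At fixed $y>z$ the angular average of $\Phi$ is $[2+\ln(y/z)]/y$. With $z=ty$, the term $1$ in the first bracket therefore gives
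\[
2\int_0^1dt\,\frac{(2-\ln t)(-\ln t)}{1-t}=4\zeta_2+4\zeta_3 .
\]
The other term is $-(V_1-2V_{2A}+V_{3S})$. These are the tetrahedral vacuum integrals with one massive line, two adjacent massive lines, and three massive lines meeting at a vertex. Broadhurst~\cite{Broadhurst} gives $V_1-V_{2A}=8\zeta_4$ and $V_1-V_{3S}=\frac{17}2\zeta_4+4\Cl^2$. Hence
\begin{equation}
J_\Phi=4\zeta_2+4\zeta_3-\frac{\pi^4}{12}+4\Cl^2 .
\end{equation}

\paragraph{One-loop subintegrals.} For $J_R$ and $J_F$ we first integrate at fixed $x=q^2$, with $y=k^2$ and $z=(k+q)^2$. The remaining measure is $x\,dx$. Let
\[
L=\ln(1+x),\qquad T=\beta\ln\frac{\beta+1}{\beta-1},\qquad\beta=\sqrt{1+4/x}.
\]
Partial fractions lead to the following integrals over $d^dk/\pi^{d/2}$. We list their finite parts, since the poles cancel in the sums below.
\begin{align*}
\tfrac1{(1+y)(1+z)}&\to B_1=2-T,&\tfrac1{y(1+z)}&\to B_2=2-\tfrac{1+x}xL,&\tfrac1{yz}&\to B_3=2-\ln x,\\
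\tfrac1{y^2(1+z)}&\to B_4=\tfrac{(x-1)L}{x(1+x)},&\tfrac1{y^2z}&\to B_5=\tfrac{\ln x}x,&\tfrac1{y^2z^2}&\to B_6=\tfrac{2(\ln x-1)}{x^2}.
\end{align*}
In addition $1/(1+z)\to-1$ and $y/(1+z)\to1-x$, and scaleless integrals vanish.

\paragraph{The rational term.} The first term of $R$ gives 18 times the combination $W_1-2W_2+W_3$, where $W_n$ is the two-loop vacuum integral with $n$ lines of unit mass. This combination equals $2\sqrt3\,\Cl-\zeta_2$~\cite{DT}. For the second term the inner integral is
\[
3\big[x^2B_3-(x^2+3)B_2-(1+x)^2B_4+2-x\big],
\]
and the outer integral is
\[
3\int_0^\infty dx\left[\frac{x^2-x+4}{x^2}L-\frac{x\ln x}{1+x}-\frac{4+x}{x(1+x)}\right]=3(5-2\zeta_2).
\]
Therefore
\begin{equation}
J_R=36\sqrt3\,\Cl-24\zeta_2+15 .
\end{equation}

\paragraph{The logarithmic term.} The inner integral of $F\,h(y)h(z)$ is
\begin{align*}
\mathcal F={}&-2x(1+x)(x^2+8x-8)B_1+(4x^4+36x^3-6x^2-16x+6)B_2\\
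&+(6x^2-18x^3-2x^4)B_3+(1+x)(2+8x-14x^2-4x^3)B_4\\
&+(4x^4+18x^3)B_5-2x^4B_6+8x-4 .
\end{align*}
Then $J_F=\mathcal M'(0)$, where $\mathcal M(s)=\int_0^\infty dx\,x^s\mathcal F/[x(1+x)]$ converges for $|s|<1$. We transform term by term, continuing the ranges $x<1$ and $x>1$ separately in $s$. Pure powers, with or without $\ln x$, then give zero. The remaining terms of $\mathcal F/[x(1+x)]$ are
\[
2(x^2+8x-8)T+\Big(\frac{32}{1+x}+\frac{12}x-\frac8{x^2}-40x-4x^2\Big)L+\frac{12\ln x-4}{1+x}.
\]
The transforms needed are
\[
\int_0^\infty dx\,x^{v-1}\{L,\ T\}=\frac{\pi}{v\sin\pi v}\left\{1,\ \frac{\Gamma(1-v)^2}{\Gamma(2-2v)}\right\}
\]
and the Beta integral with its derivatives. They give
\begin{align*}
\frac{\sin\pi s}\pi\mathcal M(s)={}&-\frac{48(2s^2+10s+7)}{s(s+1)(s+2)(s+3)}\,\frac{\Gamma(1-s)^2}{\Gamma(1-2s)}+\frac4{s+3}-\frac{40}{s+2}+\frac{12}s-\frac8{1-s}\\
&+32[\psi(-s)-\psi(1)]+12\pi\cot\pi s+4 .
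\end{align*}
In the expansion about $s=0$ the terms of order $s^{-1}$, $s^0$ and $s$ cancel. The first two cancellations are required by convergence, and the third by $\sum_jF_j=0$. The coefficient of $s^2$ is
\begin{equation}
J_F=80\zeta_3-\frac{68}3\zeta_2-\frac{70}3 .
\end{equation}
Substituting $J_\Phi$, $J_R$ and $J_F$ into Eq.~(\ref{sum}) gives Eq.~(\ref{c0}).

\end{document}
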